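\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbf{z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title[The weak half-plane property and the lines of a matroid]{On the weak half-plane property and \\ the lines of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en and Gonz\'alez D'Le\'on used the Tutte group to show that the bases of a projective geometry never form the support of a stable polynomial, and that the bases of a binary matroid do so precisely when the matroid is regular. We give a short elementary proof. After the variables are rescaled, each line of the matroid yields a quadratic with real zeros, but for a projective plane the discriminants of these quadratics have a negative sum. The argument also covers the non-Desarguesian planes and the matroid $R_9$.
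\end{abstract}

\maketitle

\section{Introduction and main results}

All matroids in this note are finite, and our terminology is that of \cite{Oxley}.
An electrical network whose conductances have positive real parts has a unique solution. Equivalently, the spanning tree polynomial of a connected graph has no zeros in a product of right half-planes. Choe, Oxley, Sokal and Wagner \cite{COSW} asked how much of this survives for matroids.

Call a complex polynomial in the variables $\zz=(z_e)_{e\in E}$ \emph{stable} if it has no zero with $\operatorname{Im} z_e>0$ for every $e$. Let $\MM$ be a matroid on $E$, let $\BB$ be its set of bases, and write $\zz^B=\prod_{e\in B}z_e$. One says that $\MM$ has the \emph{weak half-plane property} (WHPP) if
\begin{equation}\label{P}
P(\zz)=\sum_{B\in\BB}a(B)\,\zz^B
\end{equation}
is stable for some choice of nonzero complex numbers $a(B)$, and the \emph{half-plane property} (HPP) if the choice $a\equiv1$ works.

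Among binary matroids only the regular ones have the HPP \cite[Corollary 8.16]{COSW}, and Choe and Wagner \cite{CW} showed that the HPP fails for projective geometries. The WHPP is harder to refute, since every choice of coefficients must be excluded. This was first done for the Fano matroid $F_7$ by Br\"and\'en \cite{Branden}, and two more proofs for $F_7$ appear in \cite{Thesis}. Our purpose is to give a simple proof of the two main theorems of Br\"and\'en and Gonz\'alez D'Le\'on \cite{BG}, which we state as follows.

\begin{theorem}\label{tpg}
Every finite projective geometry of rank at least three, Desarguesian or not, fails to have the WHPP.
\end{theorem}

The condition on the rank only removes points and lines, which are uniform matroids and have the HPP.

\begin{theorem}\label{tbin}
For a binary matroid, regularity, the HPP and the WHPP are equivalent.
\end{theorem}

The proof in \cite{BG} shows that the coefficients in \eqref{P} can all be scaled to $1$, and then appeals to the results on the HPP quoted above. It needs the quadratic relations among the coefficients found in \cite{Branden}, the structure of the Tutte group \cite{DW}, and the computation of that group for $PG(r-1,q)$ and for binary matroids. We use none of these. Instead of normalizing all the coefficients we normalize only the gradient of $P$ at $(1,\ldots,1)$, which is possible for every matroid. Theorem \ref{tpg} then follows by adding up one discriminant for each line of a plane. Theorem \ref{tbin} is deduced from the case of $F_7$ in the standard way, through Tutte's excluded minors for regular matroids.

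The ingredients have precedents. The test of a line by a quadratic is the one that Choe and Wagner \cite{CW} apply when $a\equiv1$. The rescaling is Birch's theorem on log-linear models \cite{Birch}, and a similar minimization defines Gurvits' capacity of a stable polynomial \cite{Gurvits}. The closest relative of our argument is de Borbon and Panov's proof of an inequality for complex hyperplane arrangements \cite{dBP}. They balance a vector configuration by the Kempf--Ness theorem and then sum the frame-potential inequality over the flats of rank two. Our contribution is to carry out such a plan for an arbitrary stable polynomial, where no vectors are available.

\section{Rescaling the variables}

Write $\one_S$ for the indicator vector of $S\subseteq E$, and $\one=\one_E$. For $u\in\RR^E$ put $u(S)=\sum_{e\in S}u_e$. A polynomial of the form \eqref{P} is homogeneous, so we may rotate all variables by a common angle. Thus, if it is stable, then
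\begin{equation}\label{half}
P(\zz)\neq0 \text{ when all $z_e$ lie in one open half-plane with $0$ on its boundary.}
\end{equation}

The first lemma collects standard facts from \cite{COSW}. We include the proofs for completeness.

\begin{lemma}\label{basic}
Suppose that the polynomial \eqref{P} is stable.
\begin{enumerate}
\item[(i)] For each $S\subseteq E$, all zeros of $t\mapsto P(\one+t\one_S)$ are real.
\item[(ii)] The numbers $a(B)/P(\one)$ are positive.
\item[(iii)] The dual and all minors of $\MM$ have the WHPP.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $t$ is not real, then $1$ and $1+t$ lie in a common half-plane as in \eqref{half}.

(ii) Let $\xx\in\RR_{>0}^E$. By \eqref{half}, the polynomial $t\mapsto P(\xx+t\one)$ has leading coefficient $P(\one)\ne0$, and it does not vanish when $t$ is nonreal or $t\ge0$. So its zeros are negative, and therefore $P(\xx)/P(\one)>0$. Now let $\xx\to\one_B$, and note that $P(\one_B)=a(B)\neq0$.

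(iii) The polynomial $\zz^E P((1/z_e)_{e\in E})=\sum_B a(B)\zz^{E\setminus B}$ is stable by \eqref{half}, which settles the dual. Next write $P=Q+z_eR$ with $Q$ and $R$ free of $z_e$. If $e$ is a coloop, then $Q=0$ and $R$ is a stable polynomial for $\MM\setminus e$. Otherwise $Q\ne0$ is supported on the bases of $\MM\setminus e$, and it is stable by Hurwitz's theorem, being the limit of the stable polynomials $Q+i\varepsilon R$ as $\varepsilon\downarrow0$. Finally, $\MM/e=(\MM^*\setminus e)^*$.
\end{proof}

Let $\pi$ be a probability distribution on $\BB$ with $\pi(B)>0$ for all $B$. Its \emph{marginals} are the numbers $p_e=\sum_{B\ni e}\pi(B)$. They add up to the rank of $\MM$. Only the uniform distribution is needed for the main theorems.

\begin{lemma}\label{scale}
Let $\MM$ be a matroid of rank $r\ge1$ with the WHPP, and let $\pi$ be as above. Then the stable polynomial \eqref{P} can be chosen with positive coefficients satisfying
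\[
\sum_{B\in\BB}a(B)=1 \qquad\text{and}\qquad \sum_{B\ni e}a(B)=p_e\quad\text{for all }e\in E.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(ii) there is a stable polynomial $\sum_B c(B)\zz^B$ with all $c(B)>0$. For $w\in\RR^\BB$ let
\[
\Phi(w)=\sum_{B\in\BB}\bigl(c(B)\exp(w_B)-\pi(B)\,w_B\bigr).
\]
Each summand is bounded below and tends to $+\infty$ as $w_B\to\pm\infty$. Hence $\Phi(w)\to\infty$ as $\|w\|\to\infty$, and $\Phi$ attains a minimum on the linear subspace $\{(u(B))_{B\in\BB}:u\in\RR^E\}$. Take a minimizing $u$ and set $a(B)=c(B)\exp(u(B))$. These coefficients come from the substitution $z_e\mapsto\exp(u_e)z_e$, which preserves stability. The vanishing of the derivative with respect to $u_e$ says that $\sum_{B\ni e}a(B)=p_e$. Summing over $e$ gives $r\sum_B a(B)=r$.
\end{proof}

\section{The lines of a matroid}

A \emph{line} is a flat of rank two.

\begin{theorem}\label{lines}
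Let $\MM$ be a matroid of rank $r\geq2$ with the WHPP, and let $p\in\RR^E$ be the vector of marginals of a positive probability distribution on $\BB$. Then
\begin{equation}\label{ineq}
\sum_{L\text{ a line}}p(L)^2\ \ge\ 4\binom r2 .
\end{equation}
\end{theorem}

\begin{proof}
Choose $P$ as in Lemma \ref{scale}. A basis has at most two elements on a line $L$, so
\[
P(\one+t\one_L)=\sum_{B\in\BB}a(B)(1+t)^{|B\cap L|}=1+p(L)\,t+m_L\,t^2,
\qquad m_L=\sum_{|B\cap L|=2}a(B).
\]
The zeros are real by Lemma \ref{basic}(i), so $p(L)^2\ge4m_L$. Every basis meets exactly $\binom r2$ lines in two elements, namely the lines spanned by its pairs. Hence $\sum_L m_L=\binom r2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tpg}]
A flat of rank three in a projective geometry is a projective plane. By Lemma \ref{basic}(iii) it is therefore enough to treat a plane, say of order $q\ge2$. It has $n=q^2+q+1$ points and $n$ lines, with $q+1$ points on each line. Every point lies in the same number of bases, namely $(n-1)q^2/2$, so the uniform distribution has marginals $p_e=3/n$. But then
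\[
\sum_L p(L)^2-12=\frac{9(q+1)^2}{n}-12=-\frac{3(q-1)^2}{n}<0,
\]
and \eqref{ineq} fails.
\end{proof}

For binary matroids we quote one classical result.

\begin{proposition}[\cite{Tutte}; see also \cite{Oxley}]\label{tutte}
A binary matroid that is not regular has $F_7$ or $F_7^*$ as a minor.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{tbin}]
The matroid $F_7$ is the projective plane of order two. By Theorem \ref{tpg} and Lemma \ref{basic}(iii), a matroid with the WHPP has neither $F_7$ nor $F_7^*$ as a minor. If it is binary, it is therefore regular.

The HPP trivially implies the WHPP, so it remains to recall from \cite{COSW} why a regular matroid has the HPP. Represent it by a totally unimodular matrix $A$ with independent rows, and let $Z=\operatorname{diag}(z_e)$. The Cauchy--Binet formula gives $\det(AZA^T)=\sum_{B\in\BB}\zz^B$. If all $z_e$ lie in the open upper half-plane and $v$ is a nonzero complex vector, then
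\[
v^*AZA^Tv=\sum_{e\in E}z_e\,|(A^Tv)_e|^2
\]
has positive imaginary part. Hence $AZA^T$ is nonsingular.
\end{proof}

\section{Further directions}

Theorem \ref{lines} is not limited to projective planes. The following bound is due to Langer \cite[Proposition 11.3.1]{Langer} for matroids representable over the complex numbers; see also \cite{dBP}.

\begin{corollary}\label{langer}
Let $\MM$ be a simple matroid of rank three on $n$ points, with at most $2n/3$ points on each line. If $\MM$ has the WHPP, then $\sum_L|L|\ge n(n+3)/3$.
\end{corollary}

\begin{proof}
By continuity, \eqref{ineq} holds for all $p$ in the convex hull of the vectors $\one_B$, $B\in\BB$. By Edmonds' theorem \cite{Edmonds}, this hull consists of the $p\ge0$ with $p(E)=3$ and $p(S)\le\operatorname{rank}(S)$ for all $S\subseteq E$. It therefore contains $(3/n)\one$, and we get $\sum_L|L|^2\ge4n^2/3$. Now subtract $\sum_L|L|(|L|-1)=n(n-1)$.
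\end{proof}

\begin{example}
The ternary Reid geometry $R_9$ is the union of three concurrent lines of $PG(2,3)$, with one point other than the common point removed. It has two lines of size $4$, seven of size $3$ and three of size $2$. Thus $\sum_L|L|=35$, whereas Corollary \ref{langer} requires at least $36$. This recovers the observation in \cite{BG} that $R_9$ does not have the WHPP.
\end{example}

Apart from their main theorems, the authors of \cite{BG} also exclude the matroid $T_8$, by computing the dimension of its space of admissible coefficients. We do not reprove this: $T_8$ has only two-point lines and satisfies \eqref{ineq}. Kummer and Sawall \cite{KS} used the method of \cite{BG} to exclude a relaxation $P_1$ of $P_8$, which also has rank four. This suggests the following question.

\begin{question}
Is there an inequality in the spirit of \eqref{ineq}, involving flats of rank three, that holds for all matroids with the WHPP and fails for $T_8$ or $P_1$?
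\end{question}

\end{document}
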